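# Balance of relative cohomology by one more pushout

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the balance theorem of Sather-Wagstaff, Sharif and White for relative cohomology in an abelian category. We run the usual pushout construction of a strict resolution one step further. This produces a resolution to which the hypotheses apply directly, and which agrees with the strict resolution in all positive degrees. The proof also weakens the hypotheses and yields a necessary and sufficient condition for balance.

## 1. The theorem

We use the conventions of [SSW]. Let $\mathcal A$ be an abelian category, not necessarily with enough projectives or injectives, and let $\operatorname{Ext}$ denote Yoneda Ext. Fix full additive subcategories $\mathcal W\subseteq\mathcal X$ and $\mathcal V\subseteq\mathcal Y$, closed under isomorphisms. A vanishing statement involving a subcategory is asserted for each of its objects. We write $\mathcal X\perp\mathcal W$ for $\operatorname{Ext}^{\ge1}(\mathcal X,\mathcal W)=0$.

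The subcategory $\mathcal W$ is an *injective cogenerator* for $\mathcal X$ if $\mathcal X\perp\mathcal W$ and every $X\in\mathcal X$ lies in an exact sequence
$$0\to X\to W\to X'\to0\qquad(W\in\mathcal W,\ X'\in\mathcal X).$$
Dually, $\mathcal V$ is a *projective generator* for $\mathcal Y$ if $\mathcal V\perp\mathcal Y$ and every $Y\in\mathcal Y$ lies in an exact sequence
$$0\to Y'\to V\to Y\to0\qquad(V\in\mathcal V,\ Y'\in\mathcal Y).$$

An *$\mathcal X$-resolution* $X_\bullet\to M$ is given by an exact sequence
$$X_\bullet^+:\quad\cdots\to X_1\to X_0\to M\to0$$
with all $X_i\in\mathcal X$. It is *proper* if $\operatorname{Hom}(X,X_\bullet^+)$ is exact for every $X\in\mathcal X$. Proper $\mathcal Y$-coresolutions $N\to Y^\bullet$, with augmented complex ${}^+Y^\bullet$, are defined dually. Using proper resolutions and coresolutions, one sets
$$\operatorname{Ext}^i_{\mathcal{XA}}(M,-)=H^i\operatorname{Hom}(X_\bullet,-),\qquad \operatorname{Ext}^i_{\mathcal{AY}}(-,N)=H^i\operatorname{Hom}(-,Y^\bullet),$$
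and likewise for $\mathcal W$ and $\mathcal V$. These functors are well defined by the usual comparison theorem: a morphism of objects lifts to their proper resolutions, or coresolutions, uniquely up to homotopy.

Write $\mathcal X^\wedge$ for the class of objects with a bounded $\mathcal X$-resolution, and $\mathcal Y^\vee$ for the class of objects with a bounded $\mathcal Y$-coresolution. Define $\mathcal W^\wedge$ and $\mathcal V^\vee$ in the same way.

**Theorem 1.** *Assume the following.*

- **(H)** *$\mathcal X$ and $\mathcal Y$ are closed under extensions, $\mathcal W$ is an injective cogenerator for $\mathcal X$, and $\mathcal V$ is a projective generator for $\mathcal Y$.*
- **(a)** $\operatorname{Ext}^1(\mathcal W,\mathcal Y)=0$ *and* $\operatorname{Ext}^{\ge1}_{\mathcal{WA}}(\mathcal W^\wedge,\mathcal V)=0$.
- **(b)** $\operatorname{Ext}^1(\mathcal X,\mathcal V)=0$ *and* $\operatorname{Ext}^{\ge1}_{\mathcal{AV}}(\mathcal W,\mathcal V^\vee)=0$.

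*Then every $M\in\mathcal X^\wedge$ has a proper $\mathcal X$-resolution $X_\bullet$, and every $N\in\mathcal Y^\vee$ has a proper $\mathcal Y$-coresolution $Y^\bullet$. For all such choices, the maps*
$$\operatorname{Hom}(M,Y^\bullet)\longrightarrow\operatorname{Hom}(X_\bullet,Y^\bullet)\longleftarrow\operatorname{Hom}(X_\bullet,N)\tag{1}$$
*are quasi-isomorphisms. In particular, there are natural isomorphisms*
$$\operatorname{Ext}^i_{\mathcal{XA}}(M,N)\cong\operatorname{Ext}^i_{\mathcal{AY}}(M,N)\qquad(i\in\mathbb Z).$$

We call this conclusion *balance*. The Main Theorem of [SSW], in its full form [SSW, Theorem 6.7], is this statement with the stronger assumptions $\mathcal W\perp\mathcal Y$ and $\mathcal X\perp\mathcal V$ in place of the two $\operatorname{Ext}^1$ conditions.

## 2. Previous work and what is new

Holm proved balance for Gorenstein projective and Gorenstein injective modules over any ring [H, Theorem 3.6]. This extended a theorem of Enochs and Jenda for Iwanaga–Gorenstein rings [EJ, Theorem 12.1.4]. In these results, as in [SSW], the work lies in showing that $\operatorname{Hom}(X_\bullet^+,Y)$ is exact for $Y\in\mathcal Y$. A standard double complex argument then finishes the proof.

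In [SSW] this exactness is reached through absolute Ext. An induction converts the relative vanishing hypothesis into $\mathcal W^\wedge\perp\mathcal V$. Auslander–Buchweitz hulls extend this to $\mathcal X^\wedge\perp\mathcal V$. Finally, a map from each syzygy to $Y$ is lifted to an object of $\mathcal V$ and then extended.

Two later treatments are close to this one, but they start from different hypotheses.

- Becerril, Mendoza and Pérez [BMP] derive balance from *finite balanced systems*. Their axioms include $\operatorname{Ext}^1(\mathcal X^\wedge,\mathcal V)=0=\operatorname{Ext}^1(\mathcal W^\wedge,\mathcal Y)$. To deduce the theorem of [SSW] from their criterion, one must still prove these absolute vanishing statements.
- Chen [C, Proposition 2.6] gives a short proof, credited there to Enochs, Jenda, Torrecillas and Xu, for complete hereditary cotorsion triples in a category with enough projectives and injectives. None of that structure is assumed here.

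I know of no earlier proof of the full theorem that is simpler than the original.

**The new point** is that the passage through absolute Ext can be omitted. A strict resolution is a bounded $\mathcal X$-resolution whose terms of positive degree lie in $\mathcal W$. It maps to a bounded $\mathcal W$-resolution of another object by a chain map that is the identity in positive degrees. The two resolutions therefore have the same cocycles in positive degrees, and vanishing of cohomology transfers at once.

| Task | In [SSW] | Here |
|---|---|---|
| Construct strict resolutions and hulls | 3.3, referred to [AB] | Step 1, proved in full |
| Prove properness | 1.6, 1.7, 3.2 | Step 2 |
| Horseshoe lemma and first-variable relative long exact sequence | 1.9, 4.3(b) | not needed |
| Pass from $\mathcal V$ to $\mathcal Y$ | 4.12, using 4.3–4.5 | Step 3 |
| Prove $\mathcal W^\wedge\perp\mathcal V$ | 6.3 | not needed |
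| Prove $\mathcal X^\wedge\perp\mathcal V$ | 6.4 | not needed |
| Prove $\operatorname{Hom}(X_\bullet^+,Y)$ exact | 6.5, a lifting and extension chase | Step 4, one equation |
| Double complex argument | 6.6, 6.7 | Step 5 |

The individual tools are classical. The pushout in Step 1 is that of Auslander and Buchweitz [AB, Theorem 1.1]; see also [HH] for its iteration along a resolution. Steps 2, 3 and 5 are direct forms of the corresponding arguments in [SSW]. Step 4 has a precedent in the proof of [C, Proposition 2.6], which compares an approximation with an embedding of its kernel in an injective object. Here the last pushout supplies the comparison, so no injective object is needed.

## 3. Proof of Theorem 1

Besides the comparison theorem, we use only three textbook facts:

- the long exact sequences of homology and of Ext;
- a pushout of a monomorphism is a monomorphism with the same cokernel;
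- a bounded double complex with exact rows, or exact columns, has an exact total complex.

**Step 1: two resolutions from one construction.** Since $M\in\mathcal X^\wedge$, there is an exact sequence
$$0\to E_n\to\cdots\to E_0\to E_{-1}\to0$$
with $E_{-1}=M$ and $E_0,\dots,E_n\in\mathcal X$. For $i=n,n-1,\dots,0$ in turn, modify it as follows. Choose an exact sequence $0\to E_i\to W_i\to C\to0$ with $W_i\in\mathcal W$ and $C\in\mathcal X$, and form the pushout $P$:
$$
\begin{array}{ccccccccccc}
\cdots&\to&E_{i+1}&\to&E_i&\to&E_{i-1}&\to&E_{i-2}&\to&\cdots\\
&&\Vert&&\downarrow&&\downarrow&&\Vert\\
\cdots&\to&E_{i+1}&\to&W_i&\to&P&\to&E_{i-2}&\to&\cdots
\end{array}
$$
The map $P\to E_{i-2}$ is zero on $W_i$ and is the old differential on $E_{i-1}$. The vertical maps form a monomorphism of complexes with exact cokernel $0\to C\xrightarrow{=}C\to0$, so the lower row is exact. Replace the upper row by the lower row. If $i\ge1$, then $P$ is an extension of $C$ by $E_{i-1}\in\mathcal X$, so $P\in\mathcal X$ and we can continue.

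The diagram for the last move, $i=0$, has the form
$$
\begin{array}{ccccccccccccc}
0&\to&W_n&\to&\cdots&\to&W_1&\to&X_0&\to&M&\to&0\\
&&\Vert&&&&\Vert&&\downarrow&&\downarrow\\
0&\to&W_n&\to&\cdots&\to&W_1&\to&W_0&\to&T&\to&0.
\end{array}\tag{2}
$$
It gives an $\mathcal X$-resolution $X_\bullet\to M$, a $\mathcal W$-resolution $W_\bullet\to T$, and a chain map $\iota\colon X_\bullet\to W_\bullet$ that is the identity in positive degrees.

**Step 2: both resolutions are proper.** In either row of (2), let $K_i$ be the kernel of the map leaving degree $i$, for $0\le i\le n$. Then $K_n=0$, and there are exact sequences
$$0\to K_i\to W_i\to K_{i-1}\to0\qquad(1\le i\le n).$$
Since $\mathcal X\perp\mathcal W$, descending induction gives $\mathcal X\perp K_i$ for all $i$. The row is spliced from short exact sequences with kernels $K_i$, so it stays exact under $\operatorname{Hom}(X,-)$ for every $X\in\mathcal X$.

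**Step 3: $H^i\operatorname{Hom}(W_\bullet,Y)=0$ for $i\ge1$ and $Y\in\mathcal Y$.** Put
$$F^i=H^i\operatorname{Hom}(W_\bullet,-)=\operatorname{Ext}^i_{\mathcal{WA}}(T,-).$$
Given $Y\in\mathcal Y$, choose an exact sequence $0\to Y'\to V\to Y\to0$ with $V\in\mathcal V$ and $Y'\in\mathcal Y$. Since $\operatorname{Ext}^1(\mathcal W,Y')=0$, applying $\operatorname{Hom}(W_\bullet,-)$ gives a short exact sequence of complexes. By (a), for $i\ge1$ we obtain an exact sequence
$$0=F^i(V)\to F^i(Y)\to F^{i+1}(Y').$$
As $F^i=0$ for $i>n$, descending induction shows that $F^i$ vanishes on $\mathcal Y$ for every $i\ge1$.

**Step 4: $\operatorname{Hom}(X_\bullet^+,Y)$ is exact for $Y\in\mathcal Y$.** By left exactness of Hom, only degrees $i\ge1$ need checking. A cocycle $f\colon X_i=W_i\to Y$ of $\operatorname{Hom}(X_\bullet,Y)$ is also a cocycle of $\operatorname{Hom}(W_\bullet,Y)$, because $d^X_{i+1}=d^W_{i+1}$. By Step 3 there is $g\colon W_{i-1}\to Y$ with
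$$f=g\,d_i^W=(g\,\iota_{i-1})\,d_i^X.$$
So $f$ is a coboundary.

**Step 5: conclusion.** Apply Steps 1–4 in $\mathcal A^{\mathrm{op}}$, with (b) in place of (a). This gives a bounded proper $\mathcal Y$-coresolution $N\to Y^\bullet$ such that $\operatorname{Hom}(X,{}^+Y^\bullet)$ is exact for every $X\in\mathcal X$.

Each of the bounded double complexes $\operatorname{Hom}(X_\bullet^+,Y^\bullet)$ and $\operatorname{Hom}(X_\bullet,{}^+Y^\bullet)$ is now exact in one direction, so its total complex is exact. Up to shift and signs, these total complexes are the cones of the two maps in (1). Hence both maps are quasi-isomorphisms.

By the comparison theorem, any other proper resolution or coresolution is homotopy equivalent to ours, compatibly with the augmentations. The conclusion therefore holds for all choices. Lifts of morphisms in $M$ and $N$ commute with the maps in (1), which gives naturality. ∎

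## 4. Sharpness of the hypotheses

This section is not needed for Theorem 1. Hypotheses (a) and (b) entered the proof only in Step 3 and its dual, and this leads to an exact criterion.

**Corollary 2.** *Assume* (H).

1. *Balance holds if and only if*
$$\operatorname{Ext}^1_{\mathcal{WA}}(\mathcal W^\wedge,\mathcal Y)=0=\operatorname{Ext}^1_{\mathcal{AV}}(\mathcal X,\mathcal V^\vee).$$
2. *If $\operatorname{Ext}^1(\mathcal W,\mathcal Y)=0=\operatorname{Ext}^1(\mathcal X,\mathcal V)$, then balance holds if and only if*
$$\operatorname{Ext}^1_{\mathcal{WA}}(\mathcal W^\wedge,\mathcal V)=0=\operatorname{Ext}^1_{\mathcal{AV}}(\mathcal W,\mathcal V^\vee).$$

*Proof.* Let $W_\bullet\to T$ be any bounded $\mathcal W$-resolution. By the argument of Step 2, it is proper both as a $\mathcal W$-resolution and as an $\mathcal X$-resolution. If balance holds and $Y\in\mathcal Y$, then
$$\operatorname{Ext}^1_{\mathcal{WA}}(T,Y)=\operatorname{Ext}^1_{\mathcal{XA}}(T,Y)\cong\operatorname{Ext}^1_{\mathcal{AY}}(T,Y)=0,$$
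since $Y$ is its own proper coresolution. With the dual argument, this proves necessity in both parts.

For sufficiency, let $i\ge1$. The truncation $W_{\ge i-1}$, reindexed, is a bounded $\mathcal W$-resolution of $\operatorname{Coker}d_i^W$. Hence
$$\operatorname{Ext}^i_{\mathcal{WA}}(T,-)\cong\operatorname{Ext}^1_{\mathcal{WA}}(\operatorname{Coker}d_i^W,-).$$
By this and its dual, each relative vanishing condition in the corollary implies the same vanishing in all positive degrees. Part 2 now follows from Theorem 1. In part 1, the conditions give the conclusions of Step 3 and its dual, and the other steps use only (H). ∎

Thus, given the other hypotheses of [SSW], its relative vanishing hypothesis is necessary as well as sufficient, and it need only be checked in degree one. The two absolute $\operatorname{Ext}^1$ conditions in Theorem 1 cannot simply be deleted, as the following example shows.

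**Example 3.** Let $\mathcal A$ be the category of cochain complexes of vector spaces over a field $k$. Acyclic complexes are projective and injective in $\mathcal A$, every complex embeds in an acyclic one, and
$$\operatorname{Ext}^i(A,B)\cong\prod_j\operatorname{Hom}_k(H^jA,H^{j+i}B)\qquad(i\ge1).$$
Let $\mathcal X=\mathcal A$, let $\mathcal W$ consist of the acyclic complexes, and let $\mathcal V=\mathcal Y$ consist of the complexes with no cohomology outside degree $0$.

Then (H) holds and $\mathcal W\perp\mathcal Y$. The relative vanishing in (a) holds because $\mathcal W^\wedge=\mathcal W$. The relative vanishing in (b) holds because $\operatorname{Hom}(W,-)$ is exact for $W\in\mathcal W$. This verifies every hypothesis of Theorem 1 except $\operatorname{Ext}^1(\mathcal X,\mathcal V)=0$.

Let $M$ be $k$ in degree $0$, let $N$ be $k$ in degree $1$, and let $D=(k\xrightarrow{=}k)$ in degrees $0$ and $1$. By the dual of Step 2, the sequence $0\to N\to D\to M\to0$ is a proper $\mathcal Y$-coresolution of $N$. Since $\operatorname{Hom}(M,D)=0$, we get $\operatorname{Ext}^1_{\mathcal{AY}}(M,N)\cong k$. But $\operatorname{Ext}^1_{\mathcal{XA}}(M,N)=0$ because $M\in\mathcal X$, so balance fails. Passing to the opposite category shows that $\operatorname{Ext}^1(\mathcal W,\mathcal Y)=0$ cannot be deleted either.
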